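\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The Beurling--Helson theorem for a single function]{The
Beurling--Helson theorem for a single function and ranges of
absolutely convergent Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42A20; Secondary 42B35, 43A10, 54F15}

\keywords{Absolutely convergent Fourier series, changes of variable,
Beurling--Helson theorem, Luzin's problem, Jordan arcs.}


\begin{abstract}
Let $A(\mathbb T^d)$ be the algebra of absolutely convergent Fourier
series. We show that there is a function $g\in A(\mathbb T)$ such
that, for continuous $\varphi\colon\mathbb T^d\to\mathbb T$, the
superposition $g\circ\varphi$ belongs to $A(\mathbb T^d)$ only if
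$\varphi$ is affine. Thus in the Beurling--Helson theorem one function
can replace the whole algebra. No real function can do so: every real
continuous function without intervals of constancy is brought into
$A(\mathbb T)$ by a continuous substitution of degree one. We also
show that there is a Jordan arc in the plane such that every mapping
with absolutely convergent Fourier series and with values in this arc
is constant. This answers a question of Lebedev.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. By $A(\mathbb T^d)$ we denote
the Banach algebra of continuous complex functions on $\mathbb T^d$
for which the norm $\|f\|_A=\sum_{n\in\mathbb Z^d}|\widehat f(n)|$ is
finite. A mapping $\mathbb T^d\to\mathbb R^m$ is of \textit{class}~$A$
if its coordinates lie in $A(\mathbb T^d)$. A mapping
$\varphi\colon\mathbb T^d\to\mathbb T$ is \textit{affine} if
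$\varphi(t)=(\nu,t)+\varphi(0)$ for some $\nu\in\mathbb Z^d$.

According to the Beurling--Helson theorem (see \cite{BH} and
\cite[Ch.~VI]{K}), if $\varphi$ is continuous and
$f\circ\varphi\in A(\mathbb T^d)$ for \textit{every}
$f\in A(\mathbb T)$, then $\varphi$ is affine. By the closed graph
theorem the hypothesis means that the norms $\|e^{in\varphi}\|_A$ are
bounded. Kahane conjectured that it can be relaxed to
$\|e^{in\varphi}\|_A=o(\log|n|)$. After the work of Lebedev~\cite{L12},
Konyagin and Shkredov~\cite{KS}, and Sanders~\cite{S}, the conjecture
was recently proved by Ohrysko~\cite{Oh}. These results estimate the
norms for a fixed non-affine $\varphi$. They show that some
$f\in A(\mathbb T)$ is thrown out of the algebra by $\varphi$, but
this $f$ depends on~$\varphi$.

Luzin's problem goes the other way: here the function is fixed and the
substitution varies. Luzin asked whether every continuous function can
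be brought into $A(\mathbb T)$ by a homeomorphism of the circle. The
answer is negative. This was shown by Kahane and Katznelson~\cite{KK}
for complex functions and by Olevskii~\cite{O} for real ones.

A geometric form of the same question arose in Lebedev's
paper~\cite{L16}. There the norms of $e^{i\lambda(a(x),b(y))}$ are
bounded below by the covering number of the range of a mapping $a$ of
class~$A$, and so one wants to know which sets are such ranges. A cube
can lie in a range, and ranges of all dimensions between $1$ and $m$
occur in $\mathbb R^m$. Lebedev asked \cite[Remark~3]{L16} whether
every continuous image of the circle in $\mathbb R^m$ is its image
under a mapping of class~$A$, and noted that this is unknown even for
$m=2$. The counterexamples to Luzin's problem do not settle this,
because a path that covers a curve may turn back as often as it likes.

In this paper we study the superpositions of one fixed function with
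arbitrary continuous substitutions. We find a single function in
$A(\mathbb T)$ that is thrown out of the algebra by all non-affine
substitutions, and we answer Lebedev's question in the negative. We
also show that turning back really helps: for one real function,
Luzin's problem has a positive solution once the substitution is not
required to be monotone.

\section{Statement of the theorems. Corollaries}\label{s2}

We say that a property holds for \textit{quasi-every} element of a
Baire space if the exceptional set is of the first category. The space
$C(\mathbb T)$ consists of complex functions.

\begin{theorem}\label{t1}
Quasi-every function $g\in A(\mathbb T)$, and also quasi-every
function $g\in C(\mathbb T)$, has the following property. If $d\geq1$,
$\varphi\colon\mathbb T^d\to\mathbb T$ is continuous, and
$g\circ\varphi\in A(\mathbb T^d)$, then $\varphi$ is affine.
\end{theorem}

The Beurling--Helson theorem is contained in Theorem~\ref{t1}. Next,
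$A(\mathbb T)$ is of the first category in $C(\mathbb T)$, and a
nonconstant affine substitution cannot bring a function
$g\notin A(\mathbb T)$ into $A(\mathbb T)$. So we obtain the following
strengthening of the Kahane--Katznelson theorem.

\begin{corollary}
For quasi-every $g\in C(\mathbb T)$ there is no nonconstant continuous
$\varphi\colon\mathbb T\to\mathbb T$ with
$g\circ\varphi\in A(\mathbb T)$.
\end{corollary}

The injective mappings form a $G_\delta$ subset of
$C([0,1],\mathbb R^2)$. Hence, with the uniform metric, they form a
Baire space, which we denote by $\mathcal E$.

\begin{theorem}\label{t2}
For quasi-every $\gamma\in\mathcal E$ the Jordan arc $W=\gamma([0,1])$
has the following property. Every mapping
$a\colon\mathbb T^k\to\mathbb R^2$ of class $A$, $k\geq1$, with
$a(\mathbb T^k)\subseteq W$ is constant.
\end{theorem}

\begin{corollary}
For each $m\geq2$ there is a continuous image of the circle in
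$\mathbb R^m$ that is not the range of any mapping of class~$A$.
\end{corollary}

For real functions the situation is the opposite.

\begin{theorem}\label{t3}
Let $g$ be a real continuous function on $\mathbb T$ that is not
constant on any interval, and let $\varepsilon>0$. Then there is a
continuous mapping $\varphi\colon\mathbb T\to\mathbb T$ of degree one
such that $g\circ\varphi\in A(\mathbb T)$ and
$$
\|g\circ\varphi\|_A\leq\|g\|_\infty+\varepsilon .
$$
\end{theorem}

A mapping of degree one is onto, so the left-hand side is never less
than $\|g\|_\infty$. By Olevskii's theorem, $\varphi$ cannot in
general be a homeomorphism.

\begin{corollary}
Two fixed real functions suffice to test whether a continuous mapping
of the circle is affine, and one does not. More precisely, there are
real $g_1,g_2\in A(\mathbb T)$ such that
$g_1\circ\varphi,\,g_2\circ\varphi\in A(\mathbb T)$ only for affine
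$\varphi$, while for every real $g\in C(\mathbb T)$ there is a
non-affine continuous $\varphi$ with $g\circ\varphi\in A(\mathbb T)$.
\end{corollary}

For the first assertion, take the real and imaginary parts of a
function from Theorem~\ref{t1}. For the second, if $g$ is constant on
an interval, take any nonconstant $\varphi$ with values in that
interval. Otherwise let $\varphi_1(t)=2|t|$ for $|t|\leq\pi$ and apply
Theorem~\ref{t3} to $g\circ\varphi_1$, obtaining a mapping
$\varphi_2$. Then $\varphi_1\circ\varphi_2$ is onto and has degree
zero, so it is not affine.

The difficulty in Theorems~\ref{t1} and~\ref{t2} is that the
substitution is not known in advance. We need estimates that depend
only on the norm of the superposition, are local, and survive small
uniform errors. These are Lemmas~\ref{lw} and~\ref{la} below. We
obtain both by passing to a limit function on a large discrete group,
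which is described in Section~\ref{s3}. The limit is then studied by
Taylor's methods for measure algebras~\cite{T1,T2} in the first case,
and by an argument related to Koch's arc theorem~\cite{Ko} in the
second. The proof of Theorem~\ref{t3} is elementary and independent of
the other two.

\section{Preliminary constructions}\label{s3}

Let $B(\mathbb R)$ be the algebra of functions
$F(t)=\int e^{i\lambda t}d\mu(\lambda)$, where $\mu$ is a finite
complex measure, with the norm $\|F\|_B=\|\mu\|$. This norm is
invariant under affine changes of variable. The restriction of
$f\in A(\mathbb T^d)$ to any straight line is in $B(\mathbb R)$ and
has norm at most $\|f\|_A$.

Fix a free ultrafilter on $\mathbb N$. We write $\Lim$ for the limit
along it, and say that an assertion holds for \textit{most} $n$ if it
holds on a set from the ultrafilter. Let $G$ be the additive group of
all bounded real sequences $x=(x_n)$, with the discrete topology, and
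let $K$ be its compact dual group. For $x\in G$ let $\gamma_x$ be the
corresponding character of $K$. For a measure $\nu\in M(K)$ put
$\widehat\nu(x)=\int\gamma_x\,d\nu$.

A uniformly bounded sequence of continuous functions $\Phi_n$ on
$\mathbb R$ \textit{represents} the function
$$
\Phi(x)=\Lim\Phi_n(x_n),\qquad x\in G .
$$
Let $\mathcal C$ be the set of all functions on $G$ obtained in this
way. It is a translation invariant algebra, closed under conjugation.
It is uniformly closed, being the image of a $C^*$-algebra under a
$*$-homomorphism.

For a positive measure $\sigma$ on $K$, let $\mathbb B(\sigma)$ be the
unit ball of $L^\infty(\sigma)$ with the weak$^*$ topology. We use the
following standard properties of this compact space. Multiplication is
separately continuous. The functions $\chi\mapsto\int|\chi|^pw\,d\sigma$,
where $p\geq1$ and $w\geq 0$ is bounded, are lower semicontinuous. A
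continuous function on a closed subset is uniformly continuous in the
$L^1(\sigma)$ metric. On a set of functions that all have the same
modulus, the weak$^*$ topology coincides with the topologies of
$L^2(\sigma)$ and $L^1(\sigma)$.

\begin{lemma}\label{l1}
\textup{(a)} Let $(\Phi_n)$ represent $\Phi$, and let
$U\subseteq\mathbb C$ be an open set containing $\Phi(G)$. Then for
each $R>0$ we have $\Phi_n([-R,R])\subseteq U$ for most $n$. In
particular, a function in $\mathcal C$ with values in $\{0,1\}$ is
constant.

\textup{(b)} If $\sup_n\|F_n\|_B<\infty$, then $(F_n)$ represents
$\widehat\mu$ for some $\mu\in M(K)$.

\textup{(c)} The set
$\mathfrak N=\{\nu\in M(K):\widehat\nu\in\mathcal C\}$ is a closed
unital subalgebra of $M(K)$. Together with $\nu$ it contains all
measures absolutely continuous with respect to $|\nu|$.

\textup{(d)} Let $0\leq\sigma\in\mathfrak N$, and let $\Psi$ be
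continuous on a closed subset of $\mathbb B(\sigma)$ that contains all
the $\gamma_x$. Then the function $x\mapsto\Psi(\gamma_x)$ belongs to
$\mathcal C$.
\end{lemma}

\begin{proof}
(a) Otherwise for most $n$ there is an $x_n\in[-R,R]$ with
$\Phi_n(x_n)\notin U$, which gives a point $x$ with $\Phi(x)\notin U$.
For the last assertion, let $U$ be the union of two small discs and
use the connectedness of $[-R,R]$.

(b) Assign to $\lambda\in\mathbb R$ the character
$x\mapsto e^{i\lambda x_n}$ of $G$. This carries the measure defining
$F_n$ to a measure on $K$ whose transform is $F_n(x_n)$. Let $\mu$ be
the weak$^*$ limit of these measures along the ultrafilter.

(c) The first assertion is clear. Since $\mathcal C$ is translation
invariant, $\mathfrak N$ is invariant under multiplication by the
$\gamma_x$, and their linear span is dense in $L^1(|\nu|)$.

(d) The functions $\chi\mapsto\int\chi\,d\nu$, $\nu\ll\sigma$, separate
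points, and by (c) they have the required property. Now apply the
Stone--Weierstrass theorem.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s4}

The theorem will follow from a local rigidity property of nearly
unimodular functions.

\begin{lemma}\label{lw}
For every $M>0$ there is an integer $L=L(M)\geq2$ with the following
property. Let $\|F\|_B\leq M$, $z\in\mathbb R$, $h>0$, and suppose
that $\bigl||F|-1\bigr|\leq1/L$ on $[z-Lh,z+Lh]$. If $\psi$ is a
continuous argument of $F$ on this interval, then
$$
|\psi(z+h)-2\psi(z)+\psi(z-h)|\leq L .
$$
\end{lemma}

Suppose that Lemma~\ref{lw} fails for some $M$. After affine changes
of variable we obtain functions $F_n$, $n\geq2$, and their arguments
$\psi_n$ such that $\|F_n\|_B\leq M$, $\bigl||F_n|-1\bigr|\leq1/n$ on
$[-n,n]$, and
\begin{equation}\label{e1}
|\psi_n(1)-2\psi_n(0)+\psi_n(-1)|>n .
\end{equation}
By Lemma~\ref{l1}(b), the sequence $(F_n)$ represents a function
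$F=\widehat\mu$, and $|F|=1$ on $G$. So $\mu$ is invertible in $M(K)$,
its inverse being the measure $\mu^*$ with transform $\overline F$.
Put
$$
\sigma=\sum_{k\geq0}\frac{(|\mu|+|\mu^*|)^{*k}}{k!}.
$$
Then $\sigma\in\mathfrak N$ and $\sigma*\sigma\ll\sigma$. The measures
absolutely continuous with respect to $\sigma$ form a unital Banach
algebra $\mathfrak M\subseteq\mathfrak N$, in which $\mu$ is
invertible.

Let $\Delta$ be the maximal ideal space of $\mathfrak M$. As usual
(see~\cite{T2}), the formula $\nu\mapsto\int\chi\,d\nu$ identifies
$\Delta$ with the closed set of those $\chi\in\mathbb B(\sigma)$ for
which $\chi(0)=1$ and $\chi(s+t)=\chi(s)\chi(t)$ for
$\sigma\times\sigma$-almost all $(s,t)$. Hence $\Delta$ contains all
the $\gamma_x$, is closed under multiplication, and contains
$|\chi|^r$, $r>0$, together with $\chi$. By Lemma~\ref{l1}(a), the
algebra $\mathfrak M$ has no nontrivial idempotents. So $\Delta$ is
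connected, by Shilov's idempotent theorem.

Let $e\in\Delta$ be an idempotent. A continuous function $\Psi$ on
$\Delta$ without zeros will be called \textit{elementary at $e$} if
$$
\Psi(\chi)=\Psi(e\chi)\ \text{ for all }\chi,\qquad
\Psi(\chi)=1\ \text{ whenever }|e\chi|\neq e .
$$
The functions elementary at a given $e$ form a group under
multiplication. The next lemma is a form of the first-degree case of
Taylor's theorem on the cohomology of the spectrum of a measure
algebra~\cite{T1}. We include a proof of the form we need.

\begin{lemma}\label{lt}
Every continuous function $\Theta$ on $\Delta$ without zeros can be
written as $\Theta=\exp(u)\Psi_1\cdots\Psi_N$, where $u$ is continuous
and the $\Psi_i$ are elementary.
\end{lemma}

\begin{proof}
Call a closed set $I\subseteq\Delta$ \textit{solid} if the conditions
$\chi\in I$, $\chi'\in\Delta$, $|\chi'|\leq|\chi|$ imply $\chi'\in I$.
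Unions and intersections of two solid sets are solid. For
$0\leq h\in\Delta$ the set $D(h)=\{\chi\in\Delta:|\chi|\leq h\}$ is
solid. Every solid set $I$ is connected, since for $\chi,\chi'\in I$
the connected sets $\chi\Delta$ and $\chi'\Delta$ lie in $I$ and
intersect. A function elementary at $e\notin I$ equals $1$ on~$I$.

We write $P\sim Q$ on $I$ if $P/Q$ has a continuous logarithm on $I$.
Call a solid set $I$ \textit{good} if $\Theta\sim P$ on $I$ for some
finite product $P$ of elementary functions. We may always assume that
the idempotents of the factors lie in $I$. The empty set is good. We
must show that $\Delta$ is good.

\textit{Step 1. Let the $\Psi_i$ be elementary at distinct idempotents
$e_i$ of a solid set $I$, and let $\prod\Psi_i\sim1$ on $I$. Then each
$\Psi_i\sim1$ on $\Delta$.} Discard the factors for which the
conclusion holds. If some remain, choose one whose idempotent $e_i$ is
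minimal. The other remaining factors equal $1$ on $D(e_i)\subseteq I$,
so $\Psi_i\sim1$ on $D(e_i)$. Since $\Psi_i(\chi)=\Psi_i(e_i\chi)$, we
get $\Psi_i\sim1$ on $\Delta$, a contradiction.

\textit{Step 2. The union of two good sets $I_1,I_2$ is good.} For
$j=1,2$ let $\Theta\sim P_jQ_j$ on $I_j$. Here $P_j$ collects the
factors with idempotents in $I_1\cap I_2$, and $Q_j$ collects those
with idempotents in $I_j\setminus(I_1\cap I_2)$. Then $Q_1=1$ on $I_2$
and $Q_2=1$ on $I_1$. So $P_1\sim P_2$ on $I_1\cap I_2$, and by Step~1
also on $\Delta$. Thus $\Theta/(P_1Q_1Q_2)$ has a logarithm on each of
$I_1$ and $I_2$. As $I_1\cap I_2$ is connected, the two logarithms can
be made to agree there.

\textit{Step 3.} Suppose that $\Delta$ is not good. A continuous
logarithm on a closed set extends to a logarithm on a neighbourhood of
that set. By compactness and Zorn's lemma, there is therefore a
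minimal solid set $I$ that is not good. For measurable $E\subseteq K$
put
$$
m(E)=\sup_{\chi\in I}\int_E|\chi|\,d\sigma .
$$
For $\varepsilon>0$, the set of $\chi\in I$ with
$\int_E|\chi|\,d\sigma\leq m(E)-\varepsilon$ is a proper solid subset
of $I$. By Step~2, two such sets cannot cover $I$. It follows that $m$
is additive. Since $m\leq\sigma$, we have $m=h\sigma$ with
$0\leq h\leq1$. Then $|\chi|\leq h$ for all $\chi\in I$, and $h$ is an
$L^1$ limit of functions $|\chi|\in I$. Hence $h\in I$ and $I=D(h)$.

\textit{Step 4.} We show that $D(h)$ is good, which is a
contradiction. There are three cases.

Suppose that $h^2\neq h$. Then $\Theta\sim P$ on the smaller set
$D(h^2)$. The mappings $\chi\mapsto h^t\chi$, $0<t\leq1$, together with
the identity for $t=0$, form a homotopy of $D(h)$ that ends in
$D(h^2)$. Hence $\Theta\sim P$ on $D(h)$.

Suppose that $h=e$ is an idempotent and that there are $k\in\Delta$
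with $0\leq k\leq e$, $k\neq e$, arbitrarily close to $e$ in
$L^1(\sigma)$. Choose one so close that
$|\Theta(k\chi)/\Theta(\chi)-1|<1$ on $D(e)$. On $D(k)$ we have
$\Theta\sim P$, where the idempotents $e_i$ of $P$ satisfy
$e_i\leq k$. Thus $ke_i=e_i$ and $P(k\chi)=P(\chi)$. So on $D(e)$ we
have $\Theta\sim\Theta(k\,\cdot)\sim P(k\,\cdot)=P$.

In the remaining case $h=e$ is an idempotent, and the set
$$
I'=\{\chi\in D(e):|\chi|\neq e\}
$$
is defined in $D(e)$ by an inequality
$\int|\chi|\,d\sigma\leq\int e\,d\sigma-\varepsilon$. So $I'$ is a
proper solid subset of $D(e)$, and $\Theta=\exp(u)P$ on $I'$. Extend
$u$ continuously to $\Delta$. The function
$\Psi(\chi)=(\Theta\exp(-u)/P)(e\chi)$ is elementary at $e$, and
$\Theta=\exp(u)P\Psi$ on $D(e)$.
\end{proof}

Let $\Phi\in\mathcal C$ have no zeros and be represented by
$(\Phi_n)$. By Lemma~\ref{l1}(a), for most $n$ the function $\Phi_n$
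has a continuous argument $\theta_n$ on $[-1,1]$. We call $\Phi$
\textit{tame} if
$$
\Lim|\theta_n(1)-2\theta_n(0)+\theta_n(-1)|<\infty .
$$
This does not depend on the representation. Indeed, if $(\Phi_n')$ is
another one, then by Lemma~\ref{l1}(a) we have
$\re\Phi_n\overline{\Phi_n'}>0$ on $[-1,1]$ for most $n$. Products of
tame functions are tame, and $\exp(u)$ is tame for every
$u\in\mathcal C$.

\begin{lemma}\label{le}
If $\Psi$ is elementary, then the function $\Phi(x)=\Psi(\gamma_x)$ is
tame.
\end{lemma}

\begin{proof}
By Lemma~\ref{l1}(d), $\Phi\in\mathcal C$. Let $\Psi$ be elementary at
$e$, and let $\mathbf 1=(1,1,\ldots)\in G$. Choose $\delta>0$ so that
$\re\Psi(\chi)\overline{\Psi(\chi')}>0$ whenever
$\|\chi-\chi'\|_{L^1(\sigma)}<\delta$. The set
$$
Q=\{\chi\in D(e):\re\Psi(\chi)\leq0\}
$$
is weak$^*$ compact, and all its elements have modulus $e$. So it is
compact in $L^1(\sigma)$. Hence there is an $N$ such that among any
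$N$ elements of $Q\cup\overline{\gamma_{\mathbf 1}}Q$ some two are at
distance less than $\delta$.

Put $w_n(t)=\theta_n(t+1)-\theta_n(t)$ for $-1\leq t\leq0$. If $\Phi$
is not tame, then $|w_n(0)-w_n(-1)|>2\pi N$ for most $n$. For these
$n$ choose points $y_n^1,\ldots,y_n^N\in[-1,0]$ at which $w_n$ equals
$N$ distinct odd multiples of $\pi$. For the other $n$ put $y_n^k=0$.
We obtain elements $y^1,\ldots,y^N\in G$ with
$\Phi(y^k+\mathbf 1)\overline{\Phi(y^k)}<0$. One of the numbers
$\Phi(y^k)$, $\Phi(y^k+\mathbf 1)$ therefore has nonpositive real
part, so that $e\gamma_{y^k}\in Q\cup\overline{\gamma_{\mathbf 1}}Q$.

Let $y=y^k$ and $y'=y^l$, $k\neq l$, be such that
$\|e\gamma_y-e\gamma_{y'}\|_{L^1(\sigma)}<\delta$. Multiplication by
$\gamma_x$ preserves this distance, so
$$
\re\Phi(x+y)\overline{\Phi(x+y')}>0,\qquad x\in G .
$$
By Lemma~\ref{l1}(a), for most $n$ the function
$\Phi_n(t+y_n)\overline{\Phi_n(t+y_n')}$ has positive real part for
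$0\leq t\leq1$. Its argument $\theta_n(t+y_n)-\theta_n(t+y_n')$ thus
changes by less than $\pi$ on $[0,1]$. But this change is
$w_n(y_n)-w_n(y_n')$, a nonzero multiple of $2\pi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lw}]
Since $\mu$ is invertible in $\mathfrak M$, the function
$\Theta(\chi)=\int\chi\,d\mu$ has no zeros on $\Delta$. By
Lemmas~\ref{lt}, \ref{l1}(d), and~\ref{le}, the function
$F(x)=\Theta(\gamma_x)$ is a product of tame functions. So $F$ is
tame, contrary to~\eqref{e1}.
\end{proof}

We now construct the functions $g$. Let $j$ be a positive integer, $p$
a trigonometric polynomial, and $c>0$. Put
$$
M=(j+\|p\|_\infty)/c,\qquad L=L(M).
$$
Choose $\delta>0$ so that $|p(s)-p(t)|\leq c/(2L)$ for
$|s-t|\leq\delta$, and put $h_1=\delta/(4Lj)$. Then choose a positive
integer $n$ so large that the numbers $\eta=(L+3)/n$ and
$\kappa=3j\sqrt\eta$ satisfy
\begin{equation}\label{e2}
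\eta\leq1,\qquad \kappa\leq\frac{\delta}{4L},\qquad
\Bigl(1+\frac{2\pi}{h_1}\Bigr)\kappa\leq\frac1j .
\end{equation}
Let $U_j$ be the set of all $g\in C(\mathbb T)$ such that
\begin{equation}\label{e3}
\sup_t|g(t)-p(t)-ce^{int}|<\frac c{2L}
\end{equation}
for some $p$ and $c$ and the corresponding $L$ and $n$. As $c$ can be
arbitrarily small, $U_j$ is open and dense in $C(\mathbb T)$, and
$U_j\cap A(\mathbb T)$ is open and dense in $A(\mathbb T)$. We show
that every $g\in\bigcap_jU_j$ has the property stated in the theorem.

First let $d=1$. Regard $\varphi$ as a real function
$\varphi(t)=\nu t+\varphi_0(t)$, where $\nu\in\mathbb Z$ and
$\varphi_0$ is periodic. Let $\omega$ be the modulus of continuity of
$\varphi$. Take any $j$ not less than $\|g\circ\varphi\|_A$, $|\nu|$,
and $\|\varphi_0\|_\infty$, and take $p,c,n$ as in~\eqref{e3}.

Suppose that $0<h\leq h_1$ and $\omega(Lh)\leq\delta$. For
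$z\in\mathbb R$ consider the function
$$
F=\bigl(g\circ\varphi-p(\varphi(z))\bigr)/c .
$$
We have $\|F\|_B\leq M$ and $|F-e^{in\varphi}|\leq1/L$ on
$[z-Lh,z+Lh]$. On this interval $F$ has a continuous argument that
differs from $n\varphi$ by at most $\pi/6$. So Lemma~\ref{lw} gives
$$
|\varphi_0(z+t)-2\varphi_0(z)+\varphi_0(z-t)|\leq\eta,
\qquad z\in\mathbb R,\quad 0<t\leq h .
$$
Thus consecutive increments of $\varphi_0$ along a progression with
step $t$ differ by at most $\eta$, while the sum of any $m$
consecutive increments is at most $2j$ in modulus. With
$m=\lceil\eta^{-1/2}\rceil$ we obtain
\begin{equation}\label{e4}
|\varphi_0(z+t)-\varphi_0(z)|\leq\frac{2j}m+\frac{(m-1)\eta}2
\leq\kappa,\qquad z\in\mathbb R,\quad 0<t\leq h .
\end{equation}
Hence, by \eqref{e2},
$\omega(Lh)\leq L\omega(h)\leq L(\kappa+jh_1)\leq\delta/2$.

We have shown that on $(0,h_1]$ the inequality $\omega(Lh)\leq\delta$
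implies $\omega(Lh)\leq\delta/2$. Since $\omega$ is continuous and
$\omega(0)=0$, it follows that $\omega(Lh_1)\leq\delta$. So \eqref{e4}
holds with $h=h_1$. By \eqref{e2}, the oscillation of $\varphi_0$ is
then at most $1/j$. Letting $j\to\infty$, we see that $\varphi$ is
affine.

If $d>1$, apply this to the restrictions of $\varphi$ to the circles
parallel to the $k$th axis. Each restriction is affine. Its slope is
its degree $\nu_k$, which is the same for all these circles. Hence
$\varphi(t)=(\nu,t)+\varphi(0)$. This proves Theorem~\ref{t1}.

\section{Proof of Theorem~\ref{t2}}\label{s5}

We identify $\mathbb R^2$ with $\mathbb C$, and write $X_\varepsilon$
for the open $\varepsilon$-neighbourhood of a set $X$. We use three
classical facts on continua (see~\cite{N}). A metric continuum that
is, for each $\eta>0$, a finite union of continua of diameter less
than $\eta$ is locally connected (Sierpi\'nski). A locally connected
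metric continuum with more than one point contains an arc; in
particular, so does the image of a nonconstant path. In a compact
connected Hausdorff space with more than one point, every nonempty
open set contains a connected set with more than one point.

\begin{lemma}\label{lg}
Let $F=\widehat\mu\in\mathcal C$ be nonconstant. Then the closure of
$F(G)$ contains an arc.
\end{lemma}

\begin{proof}
Let $\sigma=|\mu|/\|\mu\|$, and let $\mathcal S$ be the closure of
$\{\gamma_x:x\in G\}$ in $\mathbb B(\sigma)$. This compact set
contains $1$, is closed under multiplication and conjugation, and has
more than one point. It is connected, by parts (d) and (a) of
Lemma~\ref{l1}.

It suffices to find a nonconstant path $f_t$ in $\mathcal S$. Indeed,
the measures $f_t\mu$ are then not all equal. So for some $y\in G$ the
path $t\mapsto\int f_t\gamma_y\,d\mu$ is nonconstant, and it lies in
the closure of $F(G)$.

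Let $\mathcal P=\{f\in\mathcal S:f\geq0\}$, $m(f)=\int f\,d\sigma$, and
$a_0=\min_{\mathcal P}m$. Call $h\in\mathcal P$ \textit{isolated} if
there is an $\varepsilon>0$ such that $m(k)\leq m(h)-\varepsilon$ for
all $k\in\mathcal P$ with $k\leq h$, $k\neq h$.

Suppose first that $a_0<1$ and that no $h$ with $m(h)>a_0$ is
isolated. Given $h\in\mathcal P$ and $a\in(a_0,m(h)]$, minimize $m$ on
the compact set $\{k\in\mathcal P:k\leq h,\ m(k)\geq a\}$. The minimum
equals $a$, since otherwise the minimizer would be isolated. Starting
from $h=1$, we can therefore choose, for $a$ in any finite subset of
$(a_0,1]$, elements $h_a\in\mathcal P$ that increase with $a$ and
satisfy $m(h_a)=a$. By Tychonoff's theorem there is such a family
indexed by all of $(a_0,1]$. As $\|h_a-h_b\|_{L^1(\sigma)}=|a-b|$, it
gives the required path.

In the remaining cases there is an isolated $h$ such that
$h\mathcal S$ has more than one point. If $a_0=1$, take $h=1$.
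Otherwise take an isolated $h$ with $m(h)>a_0$, and note that
$hk\neq h$ when $k\in\mathcal P$ and $m(k)=a_0$.

Let $e$ be the indicator of the set $\{h>0\}$. The compact connected
set $\mathcal T=e\mathcal S$ has more than one point, because
$h\mathcal T=h\mathcal S$. If $f\in\mathcal T$ and $|f|\neq e$, then
$h|f|^2$ is an element of $\mathcal P$ below $h$ and distinct from
$h$. Therefore
$$
\{f\in\mathcal T:|f|\neq e\}
=\Bigl\{f\in\mathcal T:\int h|f|^2d\sigma\leq m(h)-\varepsilon\Bigr\},
$$
and this set is closed. So $H=\{f\in\mathcal T:|f|=e\}$ is a nonempty
open subset of $\mathcal T$. Its topology is that of $L^2(\sigma)$,
and under multiplication it is a locally compact abelian group. It is
not totally disconnected, by the third fact above. In a locally
compact abelian group, the union of the continuous one-parameter
subgroups is dense in the component of the identity
\cite[(25.20)]{HR}. Hence $H$ contains a nonconstant path $f_t$, and
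$hf_t$ is a nonconstant path in $\mathcal S$.
\end{proof}

\begin{lemma}\label{la}
Let $X\subset\mathbb C$ be a compact set that contains no arc. For all
$M,\rho>0$ there is an $\varepsilon=\varepsilon(M,\rho)\in(0,1/2)$ with
the following property. If $\|F\|_B\leq M$ and
$F(J)\subseteq X_\varepsilon$ for a compact interval $J$, then
$\diam F(J)\leq\rho$.
\end{lemma}

\begin{proof}
Suppose not. After affine changes of variable, including a reflection
if necessary, we obtain functions $F_n$ with
$$
\|F_n\|_B\leq M,\qquad F_n([0,1])\subseteq X_{1/n},\qquad
\diam F_n([0,1/2])\geq\rho/2 .
$$
Passing to a subsequence, we may assume that the sets $F_n([0,1/2])$
converge in the Hausdorff metric. Their limit is a continuum
$Y\subseteq X$ with more than one point. For $0<\kappa\leq1$ put
$$
\Omega(\kappa)=\limsup_{n\to\infty}\
\sup\{|F_n(z+h)-F_n(z)|:0<z\leq1/2,\ |h|\leq\kappa z\}.
$$

Suppose that $\inf_\kappa\Omega(\kappa)>\eta>0$. For each positive
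integer $r$ choose $n\geq r$, $z\in(0,1/2]$, and $|h|\leq z/r$ with
$|F_n(z+h)-F_n(z)|>\eta$, and put $\widetilde F_r(t)=F_n(z+th)$. Then
$$
\|\widetilde F_r\|_B\leq M,\qquad
\widetilde F_r([-r,r])\subseteq X_{1/r},\qquad
|\widetilde F_r(1)-\widetilde F_r(0)|>\eta .
$$
The sequence $(\widetilde F_r)$ represents a nonconstant function
$\widehat\mu\in\mathcal C$ with values in $X$. This contradicts
Lemma~\ref{lg}.

So for each $\eta>0$ there is a $\kappa$ with $\Omega(\kappa)<\eta$.
Let $k$ be a smooth probability density supported in $[-1,1]$, and put
$$
u_n(z)=\int F_n(z+\kappa zt)k(t)\,dt .
$$
For large $n$ we have $|u_n-F_n|<\eta$ on $[0,1/2]$. If $\mu_n$ is the
measure defining $F_n$, then $u_n(z)=\int E(\lambda z)\,d\mu_n(\lambda)$,
where $E(s)=e^{is}\int e^{i\kappa st}k(t)\,dt$ is a Schwartz function.
Hence the total variation of $u_n$ is at most $M\int|E'|$. It follows
that $[0,1/2]$ can be divided into $N$ intervals, with $N$ independent
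of $n$, whose images under $F_n$ have diameter at most $3\eta$. Taking
Hausdorff limits along a subsequence, we write $Y$ as a union of $N$
continua of diameter at most $3\eta$. As $\eta$ is arbitrary, $Y$ is
locally connected, and so it contains an arc. This is again a
contradiction.
\end{proof}

Fix a plane continuum $X$ that has more than one point and contains no
arc, for example Knaster's hereditarily indecomposable
continuum~\cite{Kn}. We may assume that $X$ lies in the disc
$|z|\leq1/2$. Put $\rho=\frac12\diam X$.

Let $j$ be a positive integer and $I\subseteq[0,1]$ a nondegenerate
interval with rational endpoints. Let $U_{j,I}$ be the set of those
$\gamma\in\mathcal E$ for which there are a closed interval
$I'\subseteq I$ and numbers $b\in\mathbb C$, $c>0$ such that
\begin{equation}\label{e5}
\gamma(I')\subseteq b+cX_\varepsilon,\qquad
\diam\gamma(I')>c\rho,\qquad
\text{where }\ \varepsilon=\varepsilon\Bigl(\frac{j+|b|}c,\rho\Bigr).
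\end{equation}
This set is open. To see that it is dense, let $\gamma\in\mathcal E$
and $c>0$. Take an interior point $t_0$ of $I$, put $b=\gamma(t_0)$,
and let $D$ be the open disc with centre $b$ and radius $c$. Choose a
nondegenerate closed interval $I'\subseteq I$ with
$\gamma(I')\subset D$. The set $b+cX_\varepsilon\subseteq D$ is open
and connected, so it contains an arc $S$ of diameter greater than
$c\rho$. By the Schoenflies theorem, any arc in an open disc can be
carried onto any other by a homeomorphism of the plane that is the
identity outside the disc (see~\cite[Ch.~10]{Mo}). Let $H$ be such a
homeomorphism with $H(\gamma(I'))=S$. Then $H\circ\gamma\in U_{j,I}$
and $\|H\circ\gamma-\gamma\|_\infty\leq2c$.

Now let $\gamma$ belong to all the sets $U_{j,I}$, and let
$W=\gamma([0,1])$. Suppose that $a\colon\mathbb T^k\to W$ is a
nonconstant mapping of class $A$. Restricting it to a suitable line,
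we obtain a nonconstant $F\in B(\mathbb R)$ with values in $W$. The
range of the continuous function $\varphi=\gamma^{-1}\circ F$ contains
a closed interval $I$ with distinct rational endpoints. Take
$j\geq\|F\|_B$, and take $I',b,c$ as in \eqref{e5}. There is a compact
interval $J$ with $\varphi(J)=I'$. The function $(F-b)/c$ has norm at
most $(j+|b|)/c$ and maps $J$ onto a subset of $X_\varepsilon$ of
diameter greater than $\rho$. This contradicts Lemma~\ref{la} and
proves Theorem~\ref{t2}.

\section{Proof of Theorem~\ref{t3}}\label{s6}

We regard $g$ as a periodic function on $\mathbb R$. We shall restore
its oscillations in order of decreasing size. Passing from the
oscillations of size $2r$ to those of size $2r'<2r$ will cost
essentially $r-r'$ in norm, however many of them there are.

Let $r>0$. An interval $R=[a,b]$ is an \textit{ascending $r$-run} if
$$
g(a)=\min_Rg,\qquad g(b)=\max_Rg,\qquad g(b)-g(a)\geq2r,
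$$
and its \textit{reversal} $\max_{a\leq p\leq q\leq b}(g(p)-g(q))$ is
at most $2r$. Descending runs and their reversals are defined in the
same way, with $-g$ in place of $g$. An \textit{$r$-partition} is a
locally finite $2\pi$-periodic partition of $\mathbb R$ into
alternately ascending and descending $r$-runs. Its nodes are
alternately peaks and valleys. For a run $R$ and a node $t$ put
$$
V(R)=\Bigl[\min_Rg+r,\ \max_Rg-r\Bigr],\qquad
v(t)=\begin{cases}g(t)-r&\text{at a peak},\\
g(t)+r&\text{at a valley}.\end{cases}
$$

A \textit{track} for an $r$-partition consists of a continuous
periodic piecewise linear real function $f$, an increasing sequence of
points $x_k$, nodes $t_k$, and runs $R_k$, $k\in\mathbb Z$, with the
following properties.
\begin{enumerate}
\item[(i)] For some $N$, replacing $k$ by $k+N$ shifts $x_k$, $t_k$,
and $R_k$ by $2\pi$. The numbers $2\pi,x_1,\ldots,x_N$ are linearly
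independent over $\mathbb Q$.
\item[(ii)] The nodes $t_{k-1}$ and $t_k$ are endpoints of $R_k$,
possibly the same one.
\item[(iii)] $f([x_{k-1},x_k])\subseteq V(R_k)$ and $f(x_k)=v(t_k)$.
\end{enumerate}
To a track we attach the closed set
$Z=\bigcup_k[x_{k-1},x_k]\times R_k$.

Let $r_0=(\max g-\min g)/2$ and $m_0=(\max g+\min g)/2$, so that
$|m_0|+r_0=\|g\|_\infty$. A point of global minimum, a point of global
maximum, and their translates are the nodes of an $r_0$-partition.
For this partition there is a track with $N=2$ and $f\equiv m_0$. We
modify it by two operations.

\textit{Lowering the level.} Suppose that $0<r'<r$ and all reversals
are at most $2r'$. Then the partition is also an $r'$-partition. Let
$\tau_\delta$ be the continuous periodic function that equals $1$ on
$[-\delta,\delta]$, equals $-1$ on $[\pi-\delta,\pi+\delta]$, and is
linear in between. As $\delta\to0$, it tends in $W^{1,2}(\mathbb T)$,
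and hence in $A(\mathbb T)$, to $1-2|x|/\pi$, $|x|\leq\pi$. The latter
function has nonnegative Fourier coefficients, so
$\|\tau_\delta\|_A\to1$. By (i) and Kronecker's theorem, there is a
positive integer $n$ such that $\tau_\delta(nx_k)=1$ when $t_k$ is a
peak and $\tau_\delta(nx_k)=-1$ when $t_k$ is a valley. The function
$$
f(x)+(r-r')\tau_\delta(nx),
$$
with the same $x_k,t_k,R_k$, gives a track at level $r'$. The set $Z$
does not change. The norm of the change in $f$ exceeds $r-r'$ by as
little as we please.

\textit{Splitting a run.} Suppose that some run $R=[a,b]$, say an
ascending one, has reversal exactly $2r$, attained at points $p<q$.
Maximality of the reversal gives $g(p)=\max_{[a,q]}g$ and
$g(q)=\min_{[p,b]}g$. Also $g(a)\leq g(q)<g(p)\leq g(b)$. Hence
$$
R'=[a,p],\qquad R''=[p,q],\qquad R'''=[q,b]
$$
are $r$-runs, respectively ascending, descending, and ascending. We
replace $R$ by them, and do the same with its translates. With
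$c=g(p)-r=g(q)+r$ we have $v(p)=v(q)=c$ and
$$
V(R')=[v(a),c],\qquad V(R'')=\{c\},\qquad V(R''')=[c,v(b)].
$$

Consider an interval $T=[x_{k-1},x_k]$ with $R_k=R$. Since $f$ is
piecewise linear, $T$ can be divided into finitely many pieces such
that $f\leq c$ or $f\geq c$ on each piece and $f=c$ at the interior
division points. Label the pieces of these two kinds by $R'$ and
$R'''$, respectively.

At each endpoint of a piece where $f=c$ we create a \textit{pause},
that is, a short adjacent subinterval of the piece on which
$f\equiv c$. At a left endpoint $y$, this is done by composing $f$
with the mapping that collapses $[y,y+s]$ to $y$, is linear on
$[y+s,y+2s]$, and is the identity elsewhere in the period. Right
endpoints are treated symmetrically. The range of $f$ on the piece and
its values at the endpoints are preserved. The change in $f$ has
bounded derivative and support of length at most $2s$ per period, so
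its $A$-norm tends to zero with $s$.

In a pause, condition (iii) holds for each of the three new runs and
for both new nodes. Merge neighbouring pieces with equal labels. Where
the label changes, insert into the pause a short interval labelled
$R''$, with the nodes $p$ and $q$ assigned to its ends in the
appropriate order. If an endpoint of $T$ carries the node $a$ but the
adjacent piece is labelled $R'''$, then $v(a)=c$. So there is a pause
at this endpoint, and we insert into it intervals labelled $R'$ and
$R''$. The node $b$ is treated in the same way. The new division
points can be chosen freely within the pauses, so the independence in
(i) can be preserved.

Doing this periodically for all such $T$, we obtain a track for the
new partition. The new set $Z$ is contained in the old one, and the
change in $f$ has arbitrarily small norm.

Now put $r_j=2^{-j}r_0$. We pass from level $r_j$ to level $r_{j+1}$
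as follows. Let $2\rho$ be the greatest reversal of the current runs.
If $\rho\leq r_{j+1}$, lower the level to $r_{j+1}$ and stop.
Otherwise lower the level to $\rho$, unless it already equals $\rho$,
split a run with reversal $2\rho$, and repeat. Each splitting adds two
runs per period, and $g$ oscillates by at least $2r_{j+1}$ on every
run. By uniform continuity the process stops.

We obtain tracks at the levels $r_j$, with functions $f_j$ and
decreasing sets $Z_j$. We can arrange that
$$
\|f_{j+1}-f_j\|_A\leq r_j-r_{j+1}+2^{-j-1}\varepsilon .
$$
So the $f_j$ converge in $A(\mathbb T)$ to a function $f$ with
$\|f\|_A\leq|m_0|+r_0+\varepsilon=\|g\|_\infty+\varepsilon$. Consider
the closed set
$$
\Gamma=\Bigl\{(x,t)\in\bigcap_jZ_j:g(t)=f(x)\Bigr\}.
$$
Fix $x$. Since $V(R)\subseteq g(R)$, for each $j$ there is a $t$ with
$(x,t)\in Z_j$ and $g(t)=f_j(x)$. By compactness, $\Gamma$ contains a
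point over $x$.

Suppose that it contains two, $(x,t)$ and $(x,t')$, with $t<t'$. Note
that on a subinterval of an $r$-run the values of $g$ stay within $2r$
of the segment joining its values at the ends. At level $r_j$ there
are two possibilities. Either $t$ and $t'$ lie in one run, or $x=x_k$
and they lie in two runs that meet at $t_k$. In the second case
$|g(t_k)-f_j(x)|=r_j$. In both cases
$$
|g(s)-f(x)|\leq3r_j+\|f-f_j\|_\infty,\qquad t\leq s\leq t' .
$$
Letting $j\to\infty$, we find that $g$ is constant on $[t,t']$, which
is excluded.

Thus $\Gamma$ is the graph of a function $\varphi$. This function is
locally bounded and has a closed graph, so it is continuous. By (i),
$\varphi(x+2\pi)=\varphi(x)+2\pi$. Finally, $g\circ\varphi=f$.
Theorem~\ref{t3} is proved.

\quad

\textsc{Remarks.} 1. The function $g$ in Theorem~\ref{t1} can be the
sum of an absolutely convergent power series: in \eqref{e3} it
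suffices to use analytic polynomials $p$. It cannot satisfy
$\sum|\widehat g(n)|\log(2+|n|)<\infty$, because
$\|e^{in\varphi}\|_A=O(\log|n|)$ for piecewise linear $\varphi$
\cite[Ch.~VI]{K}. Our proof gives no estimate of $L(M)$. We do not
know whether $g$ can be chosen with
$\sum|\widehat g(n)|w(n)<\infty$ for a prescribed weight
$w(n)=o(\log|n|)$.

2. We do not obtain a description of all ranges of mappings of
class~$A$. Theorem~\ref{t1} shows that they can be very rigid. Let
$g\in A(\mathbb T)$ be as in that theorem. The Jordan curve
$\{(e^{it},g(t))\}\subset\mathbb R^4$ is such a range. But the only
mappings of $\mathbb T$ into it that are of class $A$ are its affine
reparametrizations. In particular, none of its proper subarcs is such
a range.

3. Lebedev also asked \cite[Remark~1]{L16} whether the mapping
$t\mapsto p(|t|/\pi)$, $|t|\leq\pi$, is of class $A$, where $p$ is the
classical Peano curve. The answer is yes. A coordinate $x$ of $p$
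satisfies $x(0)=0$, $x(1)=1$, and
$$
x\Bigl(\frac{l+s}9\Bigr)=x\Bigl(\frac l9\Bigr)+\frac{\epsilon_l}3x(s),
\qquad 0\leq s\leq1,\quad l=0,\ldots,8,
$$
where, with $z=e^{-i\theta}$,
$$
P(\theta):=\sum_l\epsilon_lz^l=(1\mp z+z^2)(1\pm z^3+z^6).
$$
The two choices of signs correspond to the two coordinates. Let $x_k$
be the piecewise linear interpolant of $x$ at the points $m/9^k$, and
let $d_k=x_{k+1}-x_k$, extended by zero to $\mathbb R$. Then
$$
\widehat{d_k}(9^k\theta)=27^{-k}\,\widehat{d_0}(\theta)
\prod_{j=0}^{k-1}P(9^j\theta),\qquad
\widehat{d_0}(\theta)=O\bigl((1+\theta^2)^{-1}\bigr).
$$
Put $q=\max_\theta\frac19\sum_{l=0}^8|P(\theta+2\pi l/9)|$. For
periodic $Q\geq0$ we have
$\int_{\mathbb T}|P(\theta)|Q(9\theta)\,d\theta\leq q\int_{\mathbb T}Q$.
Therefore $\|\widehat{d_k}\|_{L^1(\mathbb R)}=O((q/3)^k)$.

Since $\frac19\sum_l|P(\theta+2\pi l/9)|^2=9$, we have $q<3$ unless all
nine moduli equal $3$ for some $\theta$. In that case the three
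numbers $2\cos(\theta+2\pi m/3)\mp1$, $m=0,1,2$, would have equal
moduli. Their squares sum to $9$, so each would be $\sqrt3$ or
$-\sqrt3$. This is impossible, as their sum is $\mp3$. Hence $q<3$.
The function $x(t)-t=\sum_k d_k(t)$, extended by zero outside $[0,1]$,
thus has an integrable Fourier transform. The claim follows by
reflection and periodization.

\end{document}
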